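# The universal enveloping TRO of an arbitrary JB\*-triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohle and Werner computed the universal enveloping TRO $T^*(E)$ for the finite-dimensional Cartan factors, and found an exact sequence for it when $E$ is a universally reversible TRO. We determine $T^*(E)$ for every JB\*-triple. It is obtained by gluing an explicit continuous field of Clifford and CAR type to the TRO generated by any faithful realisation and its transpose. We also prove that the noncommutative Shilov boundary of every concrete JC\*-triple is the TRO it generates. No reversibility, separability or dimension hypothesis is used.

## 1. Introduction

All ideals are closed. For a JB\*-triple $Z$, the universal map $\rho_Z:Z\to T^*(Z)$ factors through the JC\*-triple $E=Z/\ker\rho_Z$, and $T^*(Z)=T^*(E)$. So it suffices to treat JC\*-triples. We regard $E$ as a subtriple of $T^*(E)$ and write $\theta$ for the antiautomorphism of $T^*(E)$ fixing $E$.

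A *cover* of $E$ is a TRO $S$ that contains $E$ as a subtriple and is generated by it. It is *universal* if the canonical surjection $T^*(E)\to S$ is injective. It is *symmetric* if it has an antiautomorphism fixing $E$ pointwise. Every realisation $E\subseteq B(H)$ gives a symmetric cover,
$$S=\mathrm{TRO}\{x\oplus x^t:x\in E\}.$$
For an ideal $P$ of $E$, let $S(P)$ be the subTRO of $S$ generated by $P$. It is an ideal of $S$.

### Previously known results

* Bohle and Werner [BW] constructed $T^*(E)$ and computed it for the finite-dimensional Cartan factors. Independently, Bunce, Feely and Timoney [BFT] did so for Cartan factors of any dimension.
* Following an idea of Hanche-Olsen [HO], it is shown in [BFT, Theorem 4.4] that every symmetric cover of a universally reversible JC\*-triple is universal. Bunce and Timoney [BT3, Theorem 4.7] proved that $E$ is universally reversible exactly when it has no Hilbert quotient of dimension $\ge3$ and no spin quotient of dimension $\ge5$.
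* For a universally reversible TRO $T$, [BW, §4] gives an exact sequence
$$0\to R\oplus R^{op}\to T^*(T)\to T/R\to0,\tag{1}$$
where $R=R(T)$ is the intersection of the kernels of the characters of $T$. See also [BT3, Theorem 5.4].
* The functor $T^*$ is exact [BT2, BW2]. Tensor products are studied in [BT2], and continuous JBW\*-triples in [R].
* The natural operator space structures and their Shilov boundaries are classified for Hilbert spaces [BT1] and for universally reversible triples [BT3, Theorem 5.10, Corollary 5.11]. For the other Cartan factors see [BFT].

To my knowledge, no general description of $T^*(E)$ without universal reversibility has been given, even when $E$ is a TRO. The difficulty is that Hilbert and spin quotients occur in families whose dimension and type can jump, and they need not split off from the rest of $E$.

### New results

Call a triple *of Clifford type* if it is isomorphic to a closed subtriple of a spin factor. The nonzero triples $F$ of Clifford type, and their known universal TROs $C(F)$, are as follows (see §3).

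| $F$ | $C(F)$ | $C(F)$ when $n=\dim F<\infty$ |
|---|---|---|
| $\mathbb C$ or $\mathbb C\oplus_\infty\mathbb C$ | $F$ | $F$ |
| Hilbert space | degree-one part of the CAR algebra | $\bigoplus_{k=1}^nB(\Lambda^{k-1}F,\Lambda^kF)$ |
| spin factor | odd part of the Clifford algebra | $M_{2^m}$ if $n=2m+1$; $M_{2^{m-1}}\oplus M_{2^{m-1}}$ if $n=2m$ |

Call $F$ *singular* if it is a Hilbert space of dimension $\ge 3$ (possibly infinite), or a spin factor of dimension $6,10,14,\dots$.

Let $X$ be the set of proper ideals $P$ of $E$ with $E/P$ of Clifford type. Give $X$ the weakest topology making all the functions $P\mapsto\|x+P\|$ continuous. Call $P$ singular or abelian if $E/P$ is.

Each $x\in E$ defines a section $\hat x(P)=x+P\in C(E/P)$. A section over $Y\subseteq X$ is *continuous* if, for every point and every $\varepsilon>0$, it is within $\varepsilon$ of a ternary polynomial in the sections $\hat x$ near that point. Let $\Gamma_0(Y)$ be the TRO of continuous sections vanishing at infinity. For a cover $S$, let
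$$q_P:C(E/P)\to S/S(P)$$
be the TRO homomorphism with $q_P(x+P)=x+S(P)$.

**Theorem A.** *Let $E$ be any JC\*-triple and $S$ any symmetric cover. Then $X$ is locally compact Hausdorff, and the TROs $C(E/P)$ form a continuous field over it. If $Y\subseteq X$ is closed and contains all singular points, then $x\mapsto(x,\hat x|_Y)$ induces an isomorphism*
$$T^*(E)\cong\{(s,f)\in S\oplus\Gamma_0(Y):\ q_P(f(P))=s+S(P)\text{ for all }P\in Y\}.$$

This sharpens [BFT, Theorem 4.4] to an equivalence.

**Corollary 1.** *$E$ has no singular quotient if and only if every symmetric cover of every quotient of $E$ is universal.*

Call $f\in\Gamma_0(X)$ *coherent* if $f(Q)$ is the image of $f(P)$ whenever $P\subseteq Q$ in $X$. This is a condition only when $E/P\cong\mathbb C\oplus_\infty\mathbb C$. Replacing characters by homomorphisms into spin factors gives an analogue of (1) for all triples.

**Theorem B.** *Let $J=\bigcap_{P\in X}P$. For every JC\*-triple $E$ and symmetric cover $S$ there is an exact sequence*
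$$0\to S(J)\to T^*(E)\to\{f\in\Gamma_0(X):f\text{ coherent}\}\to0.$$

For a TRO $T$, let $T^{op}$ be the same space with the product $zy^*x$ in place of $xy^*z$. Let $X_H\subseteq X$ be the set of ideals with Hilbert quotient. For $P\in X_H$, the identity map of $T/P$ induces TRO homomorphisms
$$\varepsilon_P^+:C(T/P)\to T/P,\qquad \varepsilon_P^-:C(T/P)\to (T/P)^{op}.$$

**Theorem C.** *For every TRO $T$, the map $x\mapsto(x,x,\hat x)$ induces an isomorphism*
$$T^*(T)\cong\{(s,t,f)\in T\oplus T^{op}\oplus\Gamma_0(X_H):\ \varepsilon_P^+f(P)=s+P,\ \ \varepsilon_P^-f(P)=t+P\ \text{ for all }P\in X_H\}.$$
*Every triple homomorphism $T\to B(H)$ is an orthogonal sum of a TRO homomorphism, a TRO antihomomorphism, and a map $x\mapsto\sigma(\hat x)$ with $\sigma$ a TRO homomorphism on $\Gamma_0(X_H)$.*

A *JC-operator space structure* on $E$ is one induced by a faithful realisation as a subtriple of some $B(H)$. The last theorem removes universal reversibility from their classification.

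**Theorem D.** *Let $E\subseteq B(H_0)$ be any JC\*-subtriple.*

1. *A triple homomorphism $E\to B(H)$ is completely contractive if and only if it extends to a TRO homomorphism on $\mathrm{TRO}(E)$.*
2. *$\mathrm{TRO}(E)$ is the ternary envelope (noncommutative Shilov boundary) of $E$.*
3. *The JC-operator space structures on $E$ correspond bijectively to the ideals $N$ of $T^*(E)$ with $N\cap E=0$.*

## 2. Quoted facts

**(Q1)** Triple homomorphisms are contractive and have closed range, and injective ones are isometric. For operators $x,y$, the condition $\{x,x,y\}=0$ is equivalent to orthogonality, $x^*y=xy^*=0$. The triple ideals and the TRO ideals of a TRO coincide. See [BFT, §2].

**(Q2)** The ideals of a TRO $B$ correspond to those of its linking C\*-algebra. This defines the space $\operatorname{Prim}B$, with the usual behaviour under ideals and quotients. Primitive ideals are prime, sums of two ideals are closed, and every ideal is the intersection of the primitive ideals containing it. By the Dauns–Hofmann theorem, for $b\in B$ and $g\in C_b(\operatorname{Prim}B)$ there is $b'\in B$ with $b'-g(M)b\in M$ for all $M\in\operatorname{Prim}B$. See [RW].

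**(Q3)** If $S$ is a cover of $E$ and $P$ is an ideal of $E$, then $S(P)$ is an ideal of $S$ and $S(P)\cap E=P$. For $U=T^*(E)$ we have $U(P)=T^*(P)$ and $U/U(P)=T^*(E/P)$ [BT2, Proposition 3.2, Theorem 3.3].

**(Q4)** A triple homomorphism from an ideal of $E$ into a JBW\*-triple extends to $E$ [BW, §2].

**(Q5)** Let $\operatorname{Epi}(F,\mathbb C)$ be the set of characters of $F$, with the weak\* topology. If $F$ is abelian, the Gelfand transform maps $F$ isometrically onto the functions $\varphi\in C_0(\operatorname{Epi}(F,\mathbb C))$ satisfying $\varphi(t\chi)=t\varphi(\chi)$ for $|t|=1$ [K, §1].

**(Q6)** If a JC\*-triple has no nonzero Hilbert or spin quotient, all its symmetric covers are universal. This is a special case of [BT3, Theorem 4.7] combined with [BFT, Theorem 4.4].

## 3. Triples of Clifford type

Let $V$ be a complex Hilbert space with a conjugation. Its Clifford C\*-algebra $\mathrm{Cl}(V)$ is the universal unital C\*-algebra generated by a linear map $c$ on $V$ with
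$$c(v)^*=c(\bar v),\qquad c(v)c(w)^*+c(w)^*c(v)=\langle v,w\rangle1 .$$
It is simple when $\dim V=\infty$ [PR]. We have $\|v\|_2/\sqrt2\le\|c(v)\|\le\|v\|_2$ and
$$c(v)c(w)^*c(v)=\langle v,w\rangle c(v)-\tfrac12\langle v,\bar v\rangle c(\bar w).\tag{2}$$
Thus $V\cong c(V)$ is a JC\*-triple. The spin factors are these triples with $\dim V\ge3$.

Let $F\ne0$ be a closed subtriple of $V$. By (2) there are two cases.

* $F$ is *isotropic*, meaning $\langle v,\bar v\rangle=0$ on $F$. Then $F$ is a Hilbert space with its usual triple product. Every Hilbert space arises in this way.
* $\bar F=F$. Then $F$ is $\mathbb C$, $\mathbb C\oplus_\infty\mathbb C$, or a spin factor.

Hilbert spaces and spin factors are simple. So every nonabelian triple of Clifford type is simple.

Put $C(F)=\mathrm{TRO}(c(F))\subseteq\mathrm{Cl}(V)$. This is the TRO in the table; in the isotropic case the $c(v)$ can be realised as creation operators on the antisymmetric Fock space of $F$. The known computations [BW, §3], [BFT, §5] give
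$$T^*(F)=C(F)\quad\text{for every closed subtriple }F\subseteq V.\tag{3}$$
Indeed, for finite-dimensional $F$ they show that both sides have the same dimension. In general, any ternary polynomial involves only a finite-dimensional subtriple $F_0$. Its norm in $T^*(F)$ is at most its norm in $T^*(F_0)$, which is its norm in $\mathrm{Cl}(V)$. In particular, $C(F)$ does not depend on the embedding of $F$ in a spin factor.

**Lemma 2.** *A nonzero triple $F$ of Clifford type has a non-universal symmetric cover if and only if it is singular.*

*Proof.* The symmetric covers are the quotients $C(F)/N$ with $\theta(N)=N$ and $N\cap F=0$.

If $F$ is abelian, then $C(F)=F$. If $F$ is a spin factor of odd or infinite dimension, then $C(F)$ is simple, being TRO isomorphic to the Clifford algebra of a self-conjugate hyperplane. If $F$ is a two-dimensional Hilbert space, $\theta$ exchanges the summands of $M_{2,1}\oplus M_{1,2}$, since neither is anti-isomorphic to itself. In all these cases $N=0$.

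Let $F$ be a Hilbert space containing orthonormal vectors $e_1,e_2,e_3$. In the symmetric cover given by the sum of the column and row realisations, $e_1e_2^*e_3=0$. On Fock space, $c(e_1)c(e_2)^*c(e_3)$ sends $e_2$ to $\pm e_1\wedge e_3$. So this cover is not universal.

Finally, let $F$ be a spin factor of even dimension $n$, with a self-conjugate orthonormal basis $e_1,\dots,e_n$. Let $\gamma$ be a self-adjoint unitary multiple of $c(e_1)\cdots c(e_n)$, and put $p_\pm=(1\pm\gamma)/2$. Since $\gamma$ anticommutes with $C(F)$, the two nontrivial ideals of $C(F)$ are
$$C(F)p_\pm=p_\mp C(F).$$
Both meet $F$ trivially, because $F$ is simple and generates $C(F)$. The map $\theta$ is the restriction of the reversal antiautomorphism of $\mathrm{Cl}(F)$, which sends $\gamma$ to $(-1)^{n/2}\gamma$. Hence $\theta$ exchanges the two ideals if $n\equiv0\pmod4$, and preserves each if $n\equiv2\pmod 4$. ∎

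## 4. The continuous field

Fix $E$ and put $U=T^*(E)$. Let $X^+=X\cup\{E\}$, topologised in the same way as $X$. It is Hausdorff. For $a\in U$ and $P\in X^+$, put
$$\hat a(P)=a+U(P)\in U/U(P)=C(E/P).$$
For $Z\subseteq X^+$, put
$$k(Z)=\bigcap_{P\in Z}P,\qquad U_Z=\bigcap_{P\in Z}U(P).$$
Empty intersections are $E$ and $U$ respectively. Thus $J=k(X)$, and $U_Z$ is the kernel of $a\mapsto\hat a|_Z$.

The use of ultraproducts to study structure spaces of triples follows Bunce, Chu and Zalar [BCZ].

**Lemma 3.** *$X^+$ is compact, and $P\mapsto\|\hat a(P)\|$ is continuous on $X^+$ for every $a\in U$. The set $X_H$ is closed in $X$.*

*Proof.* For each $P\in X^+$ choose an infinite-dimensional spin factor $V_P$ and a triple homomorphism $\pi_P:E\to V_P$ with kernel $P$. Choose its range to be isotropic when $P\in X_H$.

Let $\mathcal U$ be an ultrafilter on $X^+$. Let $V$ be the Hilbert space ultraproduct of the $V_P$, with the induced conjugation. By (2), the formula $\pi(x)=(\pi_P(x))_{\mathcal U}$ defines a triple homomorphism $E\to V$. Put $P_0=\ker\pi\in X^+$.

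The map $(v_P)_{\mathcal U}\mapsto(c(v_P))_{\mathcal U}$ satisfies the Clifford relations. It therefore induces a unital \*-homomorphism from $\mathrm{Cl}(V)$ to the C\*-ultraproduct of the algebras $\mathrm{Cl}(V_P)$. This homomorphism is isometric, because $\mathrm{Cl}(V)$ is simple. By (3),
$$\|\hat a(P_0)\|=\lim_{\mathcal U}\|\hat a(P)\|\tag{4}$$
for every ternary polynomial $a$ in elements of $E$. By density, (4) holds for all $a\in U$.

Taking $a\in E$ shows that $\mathcal U$ converges to $P_0$. So $X^+$ is compact. Since limits are unique, (4) also proves continuity. If $X_H\in\mathcal U$, then $\pi(E)$ is isotropic, so $P_0\in X_H\cup\{E\}$. ∎

Thus $X$ is locally compact, we have a continuous field, and $\hat a\in\Gamma_0(X)$ for all $a\in U$.

**Lemma 4.** *Let $Z\subseteq X$ be closed. If $M\in\operatorname{Prim}U$ contains $k(Z)$, then $M\supseteq U(P)$ for some $P\in Z$.*

*Proof.* The ideal $Q=M\cap E$ is proper, since $E$ generates $U$. It is also prime. Indeed, suppose $I_1\cap I_2\subseteq Q$ for ideals $I_1,I_2$ of $E$. For $x\in I_1$ and $y\in I_2$ we have $\{x,x,y\}\in Q$. By (Q1), the images of $U(I_1)$ and $U(I_2)$ in $U/M$ are orthogonal ideals, so one of them is zero.

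Suppose that no $P\in Z$ is contained in $Q$. For each $P$ in the compact set $Z^+=Z\cup\{E\}$, choose $x_P\in P$ with $\|x_P+Q\|=1$. The set
$$W_P=\{P'\in Z^+:\|x_P+P'\|<1/2\}$$
is an open neighbourhood of $P$ in $Z^+$. The triple $E/k(W_P)$ embeds isometrically in the $\ell^\infty$-sum of the $E/P'$ with $P'\in W_P$. Hence $\|x_P+k(W_P)\|\le1/2$, and so $k(W_P)\not\subseteq Q$.

Finitely many sets $W_{P_i}$ cover $Z^+$, and $\bigcap_ik(W_{P_i})=k(Z)\subseteq Q$. This contradicts primeness. So $P\subseteq Q$ for some $P\in Z$, and then $U(P)\subseteq M$. ∎

The next statement is the Stone–Weierstrass step. Note that $E$ itself has not been given any module structure over $C_0(X)$.

**Proposition 5.** *Let $Y\subseteq X$ be closed. If $f\in\Gamma_0(Y)$ vanishes at all abelian points of $Y$, then $f=\hat a|_Y$ for some $a\in U$.*

*Proof.* Let $A\subseteq X$ be the set of abelian points, and put $I=k(A)$. The triple $E/I$ embeds in a product of copies of $\mathbb C$, so it and all its quotients are abelian. Hence $A=\{P\in X:I\subseteq P\}$, which is closed. Put
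$$\Omega=Y\setminus A,\qquad B=\{\hat a|_Y:a\in U(I)\}.$$
Then $B$ is a closed subTRO of $\Gamma_0(Y)$ whose elements vanish off $\Omega$. If $P\in\Omega$, then $E/P$ is simple and $I\not\subseteq P$, so $I$ maps onto $E/P$. Therefore evaluation $B\to C(E/P)$ is onto.

Since $B\cong U(I)/(U(I)\cap U_Y)$ and primitive ideals are prime, we may identify $\operatorname{Prim}B$ with
$$\mathcal P=\{M\in\operatorname{Prim}U:\ M\supseteq U_Y,\ M\not\supseteq U(I)\}.$$
For $M\in\mathcal P$, Lemma 4 gives $P\in Y$ with $U(P)\subseteq M$. Any such $P$ is nonabelian, since $U(I)\not\subseteq M$. It is therefore a maximal ideal and equals $M\cap E$. So $\nu(M)=M\cap E$ defines a map $\nu:\mathcal P\to\Omega$.

For closed $Z\subseteq Y$, the same argument gives
$$\nu^{-1}(Z\cap\Omega)=\{M\in\mathcal P:M\supseteq U_Z\}.$$
This set is closed, so $\nu$ is continuous.

Let $b\in B$ and $g\in C_b(\Omega)$. Apply (Q2) to $g\circ\nu$ to obtain $b'\in B$. For $P\in\Omega$, every primitive ideal of $C(E/P)$ pulls back to an element of $\nu^{-1}(P)$. Hence $b'(P)=g(P)b(P)$. So $B$ is closed under pointwise multiplication by $C_b(\Omega)$.

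Fix $\varepsilon>0$. The set $L=\{P:\|f(P)\|\ge\varepsilon\}$ is a compact subset of $\Omega$. Since the evaluations are onto, there are finitely many open sets $O_i\subseteq\Omega$ covering $L$, and elements $b_i\in B$, with $\|f-b_i\|<\varepsilon$ on $O_i$. Choose $g_i\in C_c(O_i)$ with $g_i\ge0$, $\sum g_i\le1$, and $\sum g_i=1$ on $L$. Then $\sum g_ib_i\in B$ and $\|f-\sum g_ib_i\|\le\varepsilon$. Since $B$ is closed, $f\in B$. ∎

## 5. Proofs of Theorems A and B

Let $S$ be a symmetric cover, let $q:U\to S$ be the canonical surjection, and put $K=\ker q$. By (Q3), $S/S(P)$ is a symmetric cover of $E/P$. We have
$$q_P(\hat a(P))=q(a)+S(P)\qquad(a\in U,\ P\in X),\tag{5}$$
since both sides are TRO homomorphisms in $a$ and agree on $E$. By Lemma 2,
$$q_P\text{ is injective unless }P\text{ is singular.}\tag{6}$$

A triple homomorphism from $J$ into a spin factor extends to $E$ by (Q4). The kernel of the extension lies in $X^+$, so it contains $J$. Thus $J$ has no nonzero Hilbert or spin quotient. By (Q3) and (Q6), $q$ maps $U(J)$ isomorphically onto $S(J)$. In particular,
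$$K\cap U(J)=0.\tag{7}$$

**Proof of Theorem A.** The topological assertions follow from Lemma 3. By (5), the TRO homomorphism $\Phi(a)=(q(a),\hat a|_Y)$ maps $U$ into the stated TRO.

*Injectivity.* Suppose that $a\in K$ and that $\hat a$ vanishes at all singular points. By (5) and (6), $\hat a=0$ on $X$. Let $M\in\operatorname{Prim}U$.

* If $M\supseteq U(J)$, Lemma 4 gives $M\supseteq U(P)$ for some $P\in X$, so $a\in M$.
* Otherwise (7) and primeness give $K\subseteq M$, so again $a\in M$.

Hence $a=0$.

*Surjectivity.* Let $(s,f)$ satisfy the gluing conditions. Subtracting $\Phi(a)$, where $q(a)=s$, we may assume $s=0$. Then $q_P(f(P))=0$ on $Y$. By (6), $f$ vanishes at the abelian points. Proposition 5 gives $b\in U$ with $\hat b|_Y=f$.

For each $P\in Y$, (5) shows that $q(b)\in S(P)=q(U(P))$. Thus $b\in K+U(P)$. By Lemma 4, every primitive ideal containing $K+U_Y$ contains $K+U(P)$ for some $P\in Y$, and so contains $b$. By (Q2), $b\in K+U_Y$. Write $b=b_1+b_2$ with $b_1\in K$ and $b_2\in U_Y$. Then $\Phi(b_1)=(0,f)$. ∎

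**Proof of Corollary 1.** If $E$ has no singular quotient, neither does any quotient of $E$, and Theorem A applies with $Y=\emptyset$. The converse is Lemma 2. ∎

**Proof of Theorem B.** The kernel $U_X$ of $a\mapsto\hat a$ contains $U(J)$. By Lemma 4, every primitive ideal containing $U(J)$ contains $U_X$. So $U_X=U(J)\cong S(J)$.

Every section $\hat a$ is coherent. Conversely, let $f$ be coherent. For a character $\chi$ we have $C(E/\ker\chi)=E/\ker\chi$, so we may define
$$\varphi(\chi)=\chi\big(f(\ker\chi)\big).$$
The map $\chi\mapsto\ker\chi$ is continuous from the compact space $\operatorname{Epi}(E,\mathbb C)\cup\{0\}$ to $X^+$, because $\|x+\ker\chi\|=|\chi(x)|$. Near each character, $\varphi$ is therefore approximated arbitrarily well by polynomials in the functions $\chi(x)$ and $\overline{\chi(x)}$. So $\varphi$ is continuous. It also vanishes at infinity and satisfies $\varphi(t\chi)=t\varphi(\chi)$.

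All characters of $E$ factor through the abelian triple $E/I$ from the proof of Proposition 5. By (Q5), there is $x\in E$ with $\varphi(\chi)=\chi(x)$ for all $\chi$. The section $f-\hat x$ vanishes at the ideals of codimension one. By coherence it vanishes at all abelian points. Proposition 5 now shows that $f=\hat a$ for some $a\in U$. ∎

The only abelian points of $X_H$ are the ideals of codimension one. So the same argument, applied over $X_H$, shows that
$$U\to\Gamma_0(X_H)\text{ is onto.}\tag{8}$$

**Example.** Let $F_5\subset F_6$ be spin factors of dimensions 5 and 6, and let
$$E=\{x\in C([0,1],F_6):x(0)\in F_5\}.$$
Here $X=[0,1]$ and $J=0$. The fibre $C(F_5)=M_4$ sits in $C(F_6)=M_4\oplus M_4$ as the graph of an isomorphism. Theorem B gives $T^*(E)\cong C([-1,1],M_4)$.

## 6. Proof of Theorem C

Let $S$ be the subTRO of $T\oplus T^{op}$ generated by the diagonal. The flip makes it a symmetric cover of $T$. As in [BFT, Corollary 4.5], we first show that
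$$S=\{(s,t):s-t\in R(T)\}.\tag{9}$$
The quotient $T/R(T)$ embeds in a product of one-dimensional TROs, so it is commutative. Hence the right side of (9) is a TRO, and it contains $S$.

Conversely, $N=\{s:(s,0)\in S\}$ is an ideal of $T$. It contains every $xy^*z-zy^*x$, because both $(xy^*z,zy^*x)$ and $(zy^*x,zy^*x)$ lie in $S$. So $T/N$ is abelian, and $R(T)\subseteq N$ by (Q5). This proves (9).

For an ideal $P$ of $T$, (Q4) gives $R(P)=P\cap R(T)$. Applying (9) to $P$, we obtain $S(P)=S\cap(P\oplus P^{op})$. Thus $S/S(P)$ embeds in $T/P\oplus(T/P)^{op}$. For $P\in X_H$ this identifies $q_P$ with $(\varepsilon_P^+,\varepsilon_P^-)$.

Next, $T$ has no singular spin quotient. Such a quotient would be a simple finite-dimensional TRO with a unitary tripotent, hence a square matrix space. But a square is never congruent to 2 modulo 4.

By Lemma 3, we may therefore apply Theorem A with $Y=X_H$. This gives the stated formula with the additional condition $s-t\in R(T)$. That condition is automatic, since $\varepsilon_P^+=\varepsilon_P^-$ when $P$ has codimension one.

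It remains to prove the decomposition. The three coordinate maps from $U=T^*(T)$ are onto, the third by (8). Their kernels $N_1,N_2,N_3$ have zero intersection. Let $z_1,z_2,z_3$ be the central support projections of these ideals in the bidual of the linking algebra of $U$. Then $z_1z_2z_3=0$, so
$$1=(1-z_1)+z_1(1-z_2)+z_1z_2(1-z_3).$$
Given a triple homomorphism $\pi:T\to B(H)$, cut the normal extension of $T^*(\pi)$ by these three projections. This writes $T^*(\pi)$ as an orthogonal sum of TRO homomorphisms vanishing on $N_1,N_2,N_3$ respectively. They factor through $T$, $T^{op}$ and $\Gamma_0(X_H)$. ∎

If $T$ is universally reversible, it has no singular quotients. Then $T^*(T)$ is given by (9), and we recover (1).

**Example.** Let $\mathfrak A$ be any C\*-algebra, with abelianisation $\mathfrak A_{ab}$, and let $T=M_{n,1}(\mathfrak A)$ with $n\ge2$. A C\*-algebra of dimension greater than one contains two nonzero orthogonal elements, whereas a Hilbert triple does not. So $X_H$ is the character space of $\mathfrak A$. The field is constant with fibre $C(\mathbb C^n)$, and $\varepsilon^+$ and $\varepsilon^-$ identify with the projections onto the summands $k=1$ and $k=n$. Therefore
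$$T^*(M_{n,1}(\mathfrak A))\cong M_{n,1}(\mathfrak A)\oplus M_{1,n}(\mathfrak A^{op})\oplus\bigoplus_{k=2}^{n-1}M_{\binom nk,\binom n{k-1}}(\mathfrak A_{ab}).$$
The case $\mathfrak A=\mathbb C$ is the rank-one theorem of [BW].

## 7. Proof of Theorem D

**Part 1.** TRO homomorphisms are completely contractive. Conversely, let $\pi:E\to B(H)$ be a completely contractive triple homomorphism. Let $H_1$ and $K_1$ be the closed spans of $\pi(E)H$ and $\pi(E)^*H$. We regard $\pi$ as a map into $B(K_1,H_1)$.

By the factorisation theorem for complete contractions [BL, Theorem 1.2.8], we have $\pi(x)=W^*\sigma(x)V$. Here $\sigma$ is a \*-representation of $B(H_0)$, and $V,W$ are contractions. After adding a zero representation to $\sigma$, we may take $V,W$ to be isometries. Relative to their ranges and the orthogonal complements,
$$\sigma(x)=\begin{pmatrix}\pi(x)&\mu(x)\\ \lambda(x)&\delta(x)\end{pmatrix}\qquad(x\in E).$$
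We show that $\lambda=\mu=0$.

Let $\mathcal E$ be the weak\* closure of $E$ in $B(H_0)^{**}$. Extend $\sigma$ normally, and extend the four blocks to $\mathcal E$ accordingly. By separate weak\* continuity of multiplication, $\pi$ remains a triple homomorphism. Define a bounded sesquilinear map on $\mathcal E$ by
$$\beta(x,y)=\lambda(x)\pi(y)^*.$$

If $u\in\mathcal E$ is a partial isometry, then so is $\pi(u)$, and
$$\pi(u)^*\pi(u)+\lambda(u)^*\lambda(u)\le1.$$
So $\lambda(u)$ vanishes on the initial space of $\pi(u)$. That is, $\beta(u,u)=0$.

If $u,v\in\mathcal E$ are orthogonal partial isometries, then $u+tv$ is a partial isometry for every $|t|=1$. Hence $\beta(u,v)=0$ as well.

Every $x\in\mathcal E$ is a norm limit of linear combinations of mutually orthogonal partial isometries in $\mathcal E$. Indeed, if $x=w|x|$ is the polar decomposition, use the elements $w1_{(r,s]}(|x|)$ with $0<r<s$. Thus $\beta(x,x)=0$ for all $x$, and polarisation gives $\beta=0$.

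The vectors $\pi(y)^*\xi$ span a dense subspace of $K_1$, so $\lambda=0$. The same argument applied to adjoints gives $\mu=0$. Therefore $\sigma$ is block diagonal on $E$, and hence on $\mathrm{TRO}(E)$. Its upper left block is the required TRO homomorphism.

**Part 2.** Let $j:E\to\mathcal T$ be the ternary envelope. By its universal property [Ha], the complete isometry $j$ extends to a TRO surjection $\psi:\mathrm{TRO}(E)\to\mathcal T$. In particular, $j^{-1}:j(E)\to E$ is a completely contractive triple homomorphism. By Part 1 it extends to a TRO homomorphism on $\mathcal T$. This extension is inverse to $\psi$, as one checks on generators.

**Part 3.** For an ideal $N$ of $T^*(E)$ with $N\cap E=0$, let $E_N$ be $E$ with the matrix norms inherited from $T^*(E)/N$. By universality, every JC-operator space structure has this form, as observed in [BFT, Proposition 6.2]. By Part 1, the identity $E_N\to E_{N'}$ is completely contractive exactly when $N\subseteq N'$. So distinct ideals give distinct structures. ∎

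The largest of these structures, given by $N=0$, can now be computed from any realisation $E\subseteq B(H_0)$. Injective TRO homomorphisms are completely isometric, so the injectivity argument for Theorem A gives
$$\|[x_{ij}]\|_{M_m(T^*(E))}=\max\Big\{\|[x_{ij}]\|,\ \|[x_{ji}]\|,\ \sup_{P\text{ singular}}\|[x_{ij}+P]\|_{M_m(C(E/P))}\Big\}.$$
By Theorem D, $T^*(E)$ is the Shilov boundary of $E$ with these matrix norms.
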